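\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{algo}{Algorithm}
\newcommand{\calT}{\mathcal T}
\newcommand{\calS}{\mathcal S}
\newcommand{\calE}{\mathcal E}
\newcommand{\E}{\mathbb E}
\newcommand{\eps}{\epsilon}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cost}{\operatorname{cost}}

\begin{document}
\title{Reordering Noisy Monotone Toeplitz Matrices:\\ Sharp Thresholds in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rows and columns of a monotone Toeplitz matrix are permuted, and the result is observed in noise. We ask when the permutation can be recovered exactly in polynomial time. For Gaussian noise of known variance, we give an algorithm that does not know the matrix and attains the information-theoretic threshold, including its constant. This holds in the minimax sense over all monotone Toeplitz matrices, and matrix by matrix for a broad class. When the permutation is confined to an arbitrary subset, we lower the separation $\sigma n^2$ required by Cai and Ma to $10\sigma n^{3/2}\sqrt{\log n}$. We prove that the new order is optimal for efficient algorithms that access the subset by membership queries, which confirms the statistical-computational gap they conjectured.
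\end{abstract}

\section{Introduction}

We observe a symmetric $n\times n$ matrix
\begin{equation}\label{model}
Y=\Theta^\pi+Z,\qquad \Theta^\pi_{uv}=\theta_{|\pi(u)-\pi(v)|}.
\end{equation}
The permutation $\pi\in\calS_n$ gives the positions of $n$ items on a line, and $\theta_1\ge\dots\ge\theta_{n-1}$ is the \emph{profile} of the Toeplitz matrix $\Theta=\Theta^{\id}$. Both are unknown. The entries of $Z$ above the diagonal are independent, centered and sub-Gaussian with variance proxy $\sigma^2$. We speak of \emph{Gaussian noise} when they are $N(0,\sigma^2)$. An estimator $\hat\pi$ \emph{succeeds} if $\Theta^{\hat\pi}=\Theta^\pi$. Cai and Ma \cite{CM} studied this problem with a view to ordering single cells and assembling genomes.

\subsection{Exact Reordering and Signal Strength}

Let $\calT_n$ be the class of nonnegative profiles with the ridge property $\theta_1-\theta_{\lceil n/2\rceil}\ge\theta_{\lceil n/2\rceil}-\theta_{n-1}$. For $\calT'\subseteq\calT_n$ and $\calS'\subseteq\calS_n$, the signal strength in \cite{CM} is
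\[
\rho^*(\calT',\calS')=\inf_{\Theta\in\calT'}\min\big\{\|\Theta^{\pi}-\Theta^{\pi'}\|_F:\ \pi,\pi'\in\calS',\ \Theta^\pi\ne\Theta^{\pi'}\big\}.
\]
We consider only spaces in which each minimum is over a nonempty set. Cai and Ma prove that least squares succeeds when $\rho^*\gtrsim\sigma\sqrt{n\log n}$, and that this order is needed for some $\calS'$. Their polynomial-time method, adaptive sorting, succeeds when $\rho^*\gtrsim\sigma n^2$. They ask what can be done efficiently in between.

Our results are expressed through the drops $\delta_k=\theta_k-\theta_{k+1}$. For a vector $x$ and $1\le i<n$, put
\[
d_i^2(x)=2\sum_{k<i}x_k^2+2\sum_{k<n-i}x_k^2,\qquad d_i=d_i(\delta),\qquad \Delta^2=\sum_{k<n/2}\delta_k^2 .
\]
Swapping positions $i$ and $i+1$ moves the upper triangle of $\Theta$ by exactly $d_i$ in Euclidean norm. Note that $d_i^2\ge2\Delta^2$.

\subsection{Main Results and Contributions}

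\begin{enumerate}
\item (Sharp minimax threshold) Under Gaussian noise, a polynomial-time algorithm succeeds for every permutation and every profile with $\Delta\ge(2+\eps)\sigma\sqrt{\log n}$. In particular it succeeds when $\rho^*(\calT',\calS_n)\ge(4\sqrt2+3\eps)\sigma\sqrt{\log n}$. No estimator can lower the constant $2$ or the constant $4\sqrt2$.
\item (Sharp threshold for individual profiles) For a broad class of profiles, the same algorithm works up to the noise level $\sigma_*$ that solves $\sum_i\exp\{-d_i^2/(8\sigma_*^2)\}=1$. Above this level every estimator fails, even one that knows $\Theta$.
\item (Restricted permutation sets) For arbitrary $\calS'$ and sub-Gaussian noise, an $O(n^2)$ algorithm succeeds when $\rho^*\ge10\sigma n^{3/2}\sqrt{\log n}$. Below this order, $\exp(n^c)$ membership queries to $\calS'$ do not suffice. If $\calS'$ is given by a circuit, the exponent $3/2$ is optimal unless $\mathsf{NP}=\mathsf{RP}$.
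\end{enumerate}
Thus over the full group there is no computational gap in the minimax sense, even in the constant. Over arbitrary subsets the gap is a factor of order $n$.

\subsection{Related Works}

To our knowledge, sharp constants were previously available only for band matrices. Bagaria et al.\ \cite{BDTWX} showed that a hidden Hamiltonian cycle of height $a$ has threshold $a^2=4\sigma^2\log n$, attained by a linear program. Ding et al.\ \cite{DWXY} showed that maximum likelihood has threshold $a^2=2\sigma^2\log n$ for circular bands of width between $2$ and $n^{o(1)}$. The two obstructions in our lower bounds, segment reversals and adjacent swaps, come from these papers. Our use of a matching problem to join path segments is in the spirit of \cite{BDTWX}.

Issartel, Giraud and Verzelen \cite{IGV} obtain the optimal order of the maximal position error in polynomial time, under Lipschitz-type conditions. Like them, we refine a first order by comparing rows. For general Toeplitz profiles under the Frobenius loss, Berenfeld, Carpentier and Verzelen \cite{BCV} give an efficient method and evidence of a computational gap; see also \cite{EGV}. Lemma \ref{sep} is a variant of the separator construction in \cite{BCV,IGV}. We also borrow Gaussian cloning \cite{BBH}, enumeration of small seed sets \cite{AKS}, and dynamic programming over permutations of small displacement \cite{BM}.

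\subsection{Organization and Notation}

Section \ref{s.limit} states the lower bounds, Section \ref{s.alg} the algorithm that attains them, and Section \ref{s.gap} the results for restricted sets. Section \ref{s.disc} lists what remains open. Sections \ref{s.proof} and \ref{s.tech} contain the proofs.

For symmetric matrices, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ are taken over unordered pairs of distinct indices. We write $x_+=\max(x,0)$. Constants $c,C>0$ may change from line to line. They may depend on fixed parameters such as $\eps$ and $R$, but never on $n$, $\sigma$, $\Theta$ or $\pi$. Throughout, $n$ is large, and ``w.h.p.'' means with probability at least $1-n^{-c}$.

\section{Statistical Limits of Exact Reordering}\label{s.limit}

The first bound applies to each profile separately, and it allows the estimator a very long list of guesses.

\begin{theorem}[Adjacent swaps]\label{t.swap}
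Fix $\eps\in(0,1)$. Let the noise be Gaussian, let $\pi$ be uniform on $\calS_n$, and suppose that $\Delta>0$ and
\begin{equation}\label{low}
\sum_{i=1}^{n-1}\exp\Big\{-\frac{d_i^2}{(8-\eps)\sigma^2}\Big\}\ge n^{\eps}.
\end{equation}
Then any list of at most $\exp(n^c)$ permutations computed from $(Y,\Theta,\sigma)$ contains a successful one with probability $o(1)$.
\end{theorem}

The second bound identifies a least favorable profile.

\begin{theorem}[Segment reversals]\label{t.rev}
Fix $\eps\in(0,1)$ and let $a^2=(4-\eps)\sigma^2\log n$. The profile $\theta_1=2a$, $\theta_2=\dots=\theta_{n-2}=a$, $\theta_{n-1}=0$ belongs to $\calT_n$ and has $\Delta=a$ and $\rho^*(\{\Theta\},\calS_n)=\sqrt8\,a$. For Gaussian noise and uniform $\pi$, every estimator succeeds with probability $o(1)$.
\end{theorem}

\section{Efficient Reordering at the Sharp Threshold}\label{s.alg}

The outermost diagonals are too short to estimate well. We therefore set $k_0=\lfloor n-n/\log n\rfloor$ and write $\tilde d_i$ for $d_i$ computed with $\delta_k$ replaced by $0$ for $k>k_0$.

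\begin{theorem}[Main theorem]\label{t.main}
Fix $\eps\in(0,1)$ and an integer $R\ge R_0(\eps)$. There is a randomized polynomial-time algorithm, with input $(Y,\sigma)$, that succeeds w.h.p.\ under Gaussian noise for every $\pi\in\calS_n$ and every nonincreasing profile satisfying one of the following conditions:
\begin{align}
&\sum_{R\le k<n/2}\delta_k^2\ge\eps\sigma^2\log n\quad\text{and}\quad\sum_{i=1}^{n-1}\exp\Big\{-\frac{\tilde d_i^2}{(8+\eps)\sigma^2}\Big\}\le n^{-\eps};\tag{L}\\
&\theta_1-\theta_R\ge(2+\eps)\sigma\sqrt{\log n}\quad\text{and}\quad\sum_{k<R}\delta_k^2\ge(2+\eps)\sigma^2\log n.\tag{S}
\end{align}
\end{theorem}

The conditions describe long-range and short-range signals. Algorithm \ref{a.main} outlines the method, and each step is specified where it is analyzed.

\begin{algo}[Sharp reordering]\label{a.main}\
\begin{enumerate}
\item \emph{Short range.} Threshold $Y$ and join the resulting pieces by a minimum-cost parity problem. Estimate the first $R$ diagonals, and correct the order by dynamic programming. Abstain if the signal is too weak.
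\item \emph{Long range,} run if the first procedure abstains. Split $Y$ into independent copies. Obtain a coarse order from clipped rows, and halve its error repeatedly. Estimate the drops. Correct the remaining errors by local likelihood comparisons on the most accurate copy.
\end{enumerate}
\end{algo}

Repeated splitting need not cost a logarithmic factor. Items $w$ positions apart are so easy to tell apart that the round at scale $w$ can use a copy with variance of order $\sigma^2\sqrt w$. The precisions of these copies form a geometric series, so almost all the information is left for the last step.

\begin{corollary}[Minimax threshold]\label{c.minimax}
Fix $\eps\in(0,1)$. Under Gaussian noise of known variance, a polynomial-time algorithm succeeds w.h.p.\ for all $\pi$ and all nonincreasing profiles with $\Delta\ge(2+\eps)\sigma\sqrt{\log n}$. These include all of $\calT'$ whenever $\rho^*(\calT',\calS_n)\ge(4\sqrt2+3\eps)\sigma\sqrt{\log n}$. The constants $2$ and $4\sqrt2$ are optimal among all estimators.
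\end{corollary}

\begin{corollary}[Threshold of a given profile]\label{c.inst}
Consider a sequence of nonconstant profiles with $\sum_{k>k_0}\delta_k^2=o(\|\delta\|^2)$. Suppose that, for some $\eta>0$ and every fixed $R$, $\sum_{R\le k<n/2}\delta_k^2\ge\eta\|\delta\|^2$ for all large $n$. Define $\sigma_*$ by $\sum_i\exp\{-d_i^2/(8\sigma_*^2)\}=1$, and fix $\eps\in(0,1)$. Under Gaussian noise of known variance, a polynomial-time algorithm succeeds w.h.p.\ if $\sigma\le(1-\eps)\sigma_*$. If $\sigma\ge(1+\eps)\sigma_*$ and $\pi$ is uniform, every estimator succeeds with probability $o(1)$.
\end{corollary}

Here are the resulting thresholds for three of the families in \cite{CM}.
\begin{itemize}
\item Linear decay with slope $\alpha$ has threshold $\alpha=2\sigma\sqrt{(\log n)/n}$.
\item A band of height $a$ and width $K\le n/3$, with $K\to\infty$, has threshold $a^2=\sigma^2\max(2\log n,4\log K)$.
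\item Polynomial decay $\theta_k=ak^{-\beta}$ with fixed $0<\beta\le1$ has threshold $\|\delta\|^2=2\sigma^2\log n$. Here $\|\delta\|^2\le a\delta_1\le a^2/2$, so above the threshold (S) holds for a large $R$. Below it Theorem \ref{t.swap} applies, since $d_i^2\le4\|\delta\|^2$.
\end{itemize}

\section{Computation Versus Statistics over Restricted Sets}\label{s.gap}

We now allow any $\calS'$ and any sub-Gaussian noise. The next algorithm has no tuning parameter and runs in time $O(n^2)$.

\begin{algo}[Sweep]\label{a.sweep}
Start with an empty list $P$. Repeatedly append the item $v\notin P$ that maximizes
$\sum_{u\in P}Y_{uv}-\sum_{u\notin P,\,u\ne v}Y_{uv}$.
\end{algo}

\begin{theorem}[Guarantee for the sweep]\label{t.sweep}
If $\theta_1-\theta_{\lceil n/2\rceil}>5\sigma\sqrt{n\log n}$, then Algorithm \ref{a.sweep} returns $\pi$ or its reversal with probability at least $1-4/n$. This condition holds throughout $\calT'$ whenever $\rho^*(\calT',\calS')\ge10\sigma n^{3/2}\sqrt{\log n}$.
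\end{theorem}

Least squares can exploit $\calS'$ by exhaustive search. An efficient algorithm cannot, even if it can test membership in $\calS'$.

\begin{theorem}[Computational lower bounds]\label{t.hard}
Let the noise be Gaussian, and give the algorithm $Y$, $\Theta$ and $\sigma$.

(a) There is $\Theta\in\calT_n$ with the following property. Every algorithm that makes at most $\exp(n^c)$ membership queries to $\calS'$ succeeds with probability $o(1)$ for some $\calS'$ and $\pi\in\calS'$ with $\rho^*(\{\Theta\},\calS')\ge c\sigma n^{3/2}\sqrt{\log n}$.

(b) Fix $\gamma\in(0,1)$. Suppose that a randomized polynomial-time algorithm, given a Boolean circuit for membership in $\calS'$, succeeds with probability at least $2/3$ whenever $\rho^*(\{\Theta\},\calS')\ge\sigma n^{3/2-\gamma}$. Then $\mathsf{NP}=\mathsf{RP}$.
\end{theorem}

In (b), real inputs are read to polynomially many bits.

\section{Discussion}\label{s.disc}

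We have not found the exact threshold of every individual profile. The main case left out is a profile whose drops are concentrated on boundedly many diagonals and which has $\theta_1-\theta_R<2\sigma\sqrt{\log n}$. There, moves other than adjacent swaps can decide the threshold, as Theorem \ref{t.rev} shows. The loss is limited: if $\|\delta\|\sim\Delta$, then Theorem \ref{t.swap} and Corollary \ref{c.minimax} place the threshold for $\Delta/(\sigma\sqrt{\log n})$ between $\sqrt2$ and $2$.

Algorithm \ref{a.main} needs Gaussian noise of known variance, and the degree of its running time depends on $\eps$ and $R$. It is not meant as a practical method. Removing either limitation would be of interest.

\section{Proofs of the Main Results}\label{s.proof}

Except in the proof of Theorem \ref{t.sweep}, we scale so that $\sigma=1$. Put $L=\log n$ and $s=\sqrt L$. In the analysis, each item is named by its true position. An order $\pi$ has \emph{error $w$} if $|\pi(u)-u|\le w$ for all $u$, possibly after reversing the names. An order that puts $u$ before $v$ whenever $v-u>w$ has error $w$.

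Let $B_k^\pi$ be the set of pairs with $0<|\pi(u)-\pi(v)|\le k$, viewed also as a graph and as a $0$-$1$ matrix, and let $B_k=B_k^{\id}$. For weights $p\ge0$ define
\[
F_p(\pi)=\sum_kp_k\langle Y,B_k^\pi\rangle .
\]
For $p=\delta$ this is the Gaussian log-likelihood, up to a term that does not depend on $\pi$. The lemmas stated in this section are proved in Section \ref{s.tech}.

\begin{lemma}[Cost of a permutation]\label{cost}
For $\mu\ne\id$, let $\Lambda^\mu=\sum_kp_k(B_k-B_k^\mu)$, $V=\|\Lambda^\mu\|^2$ and $N_{kl}=\langle B_k,B_l-B_l^\mu\rangle$. Then $N_{kl}\ge0$ and
\[
\langle\Theta,\Lambda^\mu\rangle=\sum_{k,l}\delta_kp_lN_{kl},\qquad V=2\sum_{k,l}p_kp_lN_{kl}\ge2\sum_kp_k^2N_{kk}.
\]
Let $i$ and $i'$ be the first and last items moved by $\mu$.

(a) $N_{kk}\ge1\{k<i\}+1\{k\le n-i'\}$.

(b) If $|\mu(u)-u|\le w$ for all $u$ and $i'\le n-2w$, then $V\ge d_i^2(p)$.
\end{lemma}

\subsection{Proof of Theorem \ref{t.sweep}}

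Suppose $P=\{1,\dots,t-1\}$, and let $v>t$. The expected score of $t$ minus that of $v$ is
\[
\sum_{k=1}^{t-1}(\theta_k-\theta_{k+v-t})+\sum_{k=1}^{n-v}(\theta_k-\theta_{k+v-t}),
\]
because the items between $t$ and $v$ contribute equally to both scores. The first sum is at least $\theta_1-\theta_{v-1}$ if $t>1$. The second is at least $\theta_1-\theta_{n-t}$ if $v<n$. Since $(v-1)+(n-t)\ge n$, the difference is at least $\lambda=\theta_1-\theta_{\lceil n/2\rceil}$ unless $(t,v)=(1,n)$. That exception only selects the orientation.

There are at most $2n^2$ scores for the true prefixes in the two orientations. With probability at least $1-4/n$, all are within $\sigma\sqrt{6nL}$ of their means. Induction on $t$ proves the first claim. For the second, the ridge property gives $\rho^*<n(\theta_1-\theta_{n-1})\le2n\lambda$. \qed

Taking $\sigma=0$ shows that, when $\Delta>0$, the matrix $\Theta^\pi$ determines $\pi$ up to reversal.

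\subsection{Proofs of Theorems \ref{t.swap} and \ref{t.rev}}

Under the uniform prior, an optimal list consists of the matrices $\Theta^\pi$ of highest likelihood. It therefore suffices to find, with probability $1-o(1)$, enough matrices that are more likely than the truth.

\emph{Theorem \ref{t.swap}.} For some $N\ge n^{\eps/2}$ there are $N$ indices with $d_i^2\le(8-\eps)\log N$. Otherwise, sorting the $d_i$ would bound the sum in (\ref{low}) by $n^{\eps/2}+L+1$.

For $|i-j|\ge2$, let $\kappa_{ij}=\delta_{|i-j|-1}+\delta_{|i-j|}$. This is the range of $\Theta$ on the block $\{i,i+1\}\times\{j,j+1\}$, and $\sum_j\kappa_{ij}^2\le2d_i^2$. Put $a=\eps^2/60$. Each $i$ has at most $2n^a$ indices $j$ with $\kappa_{ij}^2>n^{-a}d_i^2$. By Tur\'an's bound we can keep at least $Nn^{-2a}$ of the $N$ indices so that any two satisfy
\[
|i-j|\ge2,\qquad \kappa_{ij}^2\le n^{-a}\min(d_i^2,d_j^2).
\]

The swap at $i$ changes the log-likelihood by $d_i\xi_i-d_i^2/2$, where $\xi_i$ is standard normal. Two swaps interact only on their common block, so $|\E\xi_i\xi_j|\le4n^{-a}$. Let $t=1+\sqrt{(2-\eps/4)\log N}$. The expected number of kept indices with $\xi_i\ge t$ is at least $N^{\eps/9}n^{-2a}\ge n^a$. Moreover,
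\[
P(\xi_i\ge t,\xi_j\ge t)\le(1+o(1))P(\xi_i\ge t)^2,
\]
since the joint density is within a factor $1+o(1)$ of the product density on $[t,3t]^2$, and the rest is negligible. By Chebyshev's inequality, with probability $1-o(1)$ at least $m=\lfloor n^{a/4}\rfloor$ kept indices have $\xi_i\ge t$. Each of these swaps gains at least $d_i$.

Fix $m$ of them and apply any nonempty subset $S$. On the event $\max|Z_{uv}|\le3s$, the total gain differs from the sum of the separate gains by at most
\[
Cs\sum_{i<j\in S}\kappa_{ij}\le Csmn^{-a/2}\sum_{i\in S}d_i<\sum_{i\in S}d_i .
\]
Hence $2^m-1$ distinct matrices are more likely than the truth. \qed

\emph{Theorem \ref{t.rev}.} Apply Lemma \ref{cost} with $p=\delta$ to a permutation $\mu$ that changes $\Theta$. If $\mu$ preserves $\{1,n\}$, then $N_{11}\ge2$, because distinct Hamiltonian cycles differ in at least two edges. Otherwise $N_{11}\ge1$ and $N_{n-2,n-2}\ge1$. Thus $\|\Theta^\mu-\Theta\|_F^2=2V\ge8a^2$, with equality for the reversal of an interior segment.

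For even $2\le i<j\le n-2$, reversing $[i+1,j]$ changes the log-likelihood by
\[
a(Z_{ij}+Z_{i+1,j+1}-Z_{i,i+1}-Z_{j,j+1}-2a).
\]
W.h.p., $n^{1/2+\eps/8-o(1)}$ even indices have $Z_{i,i+1}<-a/2$. Each pair of these has $Z_{ij},Z_{i+1,j+1}>a/2$ with probability $n^{-1+\eps/4-o(1)}$, independently of the other pairs. So w.h.p.\ some reversal increases the likelihood. \qed

\subsection{Proofs of Theorem \ref{t.main} and Its Corollaries}

The theorem follows from the next two propositions and a union bound. A procedure abstains if one of its steps is undefined or exceeds its time bound.

\begin{proposition}\label{p.short}
For every nonincreasing profile, w.h.p.\ the short-range procedure either abstains or succeeds. Under (S), w.h.p.\ it does not abstain.
\end{proposition}

\begin{proposition}\label{p.long}
Under (L), the long-range procedure succeeds w.h.p.
\end{proposition}

\emph{Corollary \ref{c.minimax}.} Use Theorem \ref{t.main} with $\eps/2$ in place of $\eps$. We have $\tilde d_i^2\ge2\Delta^2\ge(8+8\eps)L$, so the second half of (L) holds. If the first half fails, then
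\[
(\theta_1-\theta_R)^2\ge\sum_{k<R}\delta_k^2\ge(4+3\eps)L,
\]
which gives (S). A nonconstant profile in $\calT_n$ has $\Delta>0$, and the swap at $\lceil n/2\rceil$ shows that $\rho^*\le\sqrt8\,\Delta$. Optimality follows from Theorem \ref{t.rev}. \qed

\emph{Corollary \ref{c.inst}.} We have $2\eta\|\delta\|^2\le d_i^2\le4\|\delta\|^2$. The definition of $\sigma_*$ then gives $d_i^2\asymp\|\delta\|^2\asymp\sigma_*^2L$ and $\tilde d_i\sim d_i$, uniformly in $i$. Multiplying all exponents in the defining sum by a fixed factor other than $1$ therefore changes the sum by at least a power of $n$. Apply Theorems \ref{t.swap} and \ref{t.main} with a sufficiently small parameter. \qed

Both propositions use the following two lemmas.

\begin{lemma}[Ordering by separators]\label{sep}
Let $H\supseteq B_1$ be a graph on $n\ge5b$ items, where $b\ge1$. Suppose we are given sets $N(v)$ with $v\in N(v)\subseteq[v-b,v+b]$, such that every edge $\{x,y\}$ with $x<v<y$ meets $N(v)$. Then an order with error $2b$ can be computed in polynomial time.
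\end{lemma}

\begin{lemma}[Estimating a level]\label{level}
Let $X$ be $\Theta$ plus Gaussian noise of fixed variance $\nu$, and let $\beta_r=\max_{|S|=r}\min_{u<v\in S}X_{uv}$. For fixed $\gamma>0$ and fixed $r\ge r_0(\gamma,\nu)$, w.h.p.\ $\theta_r-\gamma s\le\beta_r\le\theta_{\lceil r/8\rceil}+\gamma s$.
\end{lemma}

\subsection{Short-Range Signals: Proof of Proposition \ref{p.short}}

\emph{Step 1: thresholding.} Let $r=8R$ and $\gamma=\eps/10$. Compute $\beta_r$ from $Y$ and set $\tau=\beta_r+(2+2\gamma)s$. Abstain unless at least $n/2$ entries exceed $\tau+2\gamma s$. Under (S) we have $\tau+2\gamma s\le\theta_1-5\gamma s$ w.h.p., so the test is passed.

Call the pairs outside $B_r$ \emph{long}, and put
\[
\tau_-=\theta_r+(2+\gamma)s,\qquad\tau_+=\theta_1-\gamma s.
\]
W.h.p., $\tau\ge\tau_-$, no long pair has $Y_{uv}\ge\tau_-$, and fewer than $n/2$ pairs of $B_r$ have noise above $\gamma s$. Passing the test therefore implies $\tau\in[\tau_-,\tau_+]$, and the graph $G=\{Y_{uv}\ge\tau\}$ is contained in $B_r$.

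Call $i$ \emph{weak} if $Y_{i,i+1}<\tau_+$. This has probability at most $n^{-\gamma^2/2}$. Let $q=\lceil4/\gamma^2\rceil$. W.h.p., every window of length $L$ contains at most $q$ weak indices, and the first and last windows contain none. An interval with no weak index inside it is \emph{clean}, and it is connected in $G$. For constant $x$, any $(q+1)x$ consecutive items contain a clean interval of $x$ items.

We record a consequence for any graph $H$ with $G\subseteq H\subseteq B_D$, where $D$ is constant. Successive members of a component are at most $D$ apart. They are also joined by a path of bounded length. Indeed, on each side there is, within bounded distance, either an end of the line or a clean interval of $D$ items. A path cannot jump over such an interval, and any excursion beyond it can be replaced by a path inside it. Hence a bounded power of $H$ joins all successive members. Take $N(v)$ to be a ball of sufficiently large constant radius in that power. Lemma \ref{sep} then gives:
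\begin{equation}\label{comp}
\text{each component of $H$ can be ordered with error at most $C(D)$.}
\end{equation}

\emph{Step 2: joining the components.} Define $\cost(u,v)=(\tau-Y_{uv})_+^2$.

\begin{lemma}[Long pairs are expensive]\label{glue}
Fix $D$. W.h.p.\ the following holds for all $\tau\in[\tau_-,\tau_+]$ and $b\ge1$. Let $U$ be the set of items within distance $D$ of $1$, of $n$, or of one of at most $b$ further items. Then any $b$ distinct long pairs in $U$ have total cost greater than $\sum_{i,i+1\in U}\cost(i,i+1)$.
\end{lemma}

Let $\ell$ be a constant, large compared with $(q+C(r))r$. Call a component of $G$ \emph{big} if it has at least $\ell$ members, and order each big component by (\ref{comp}). Its \emph{terminals} are its first and last members in that order. Its \emph{core} consists of all but the first and last $\lfloor\ell/3\rfloor$ members.

A clean interval of $r$ items inside the span of a component meets that component and so belongs to it. Thus the spans of two components share fewer than $(q+1)r$ items, and the big components lie in sequence along the line. The first contains $1$ and the last contains $n$. Terminals lie within $C(r)r$ of the ends of their span. Each core stays at least $\ell/4$ from those ends and contains $r$ consecutive items. It follows that the interval between the facing terminals of two successive big components avoids all cores. Call two such terminals \emph{partners}.

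Split the non-core items into \emph{gaps} wherever two successive ones are more than $r$ apart. Every clean interval of $\ell$ items has its middle $r$ items in a core, so gaps have diameter at most $D_1=(q+1)\ell$. Two \emph{outer} gaps, near $1$ and $n$, contain one terminal each. Every other gap contains either no terminal or two partners.

In the complete graph on the non-core items, find a cheapest edge set $J$ whose odd-degree vertices are all the terminals except two. For each choice of the omitted pair this is a minimum-cost $T$-join problem, which is solvable in polynomial time \cite{EJ}.

Suppose that $b\ge1$ edges of $J$ run between different gaps. All of them are long. For each gap, count the endpoints of these edges in it, plus its omitted terminals. The count has the parity of the number of terminals in the gap, and the counts sum to $2b+2$. So both outer gaps have positive count, and at most $b$ other gaps do. Delete all edges of $J$ that meet these gaps, and in each of them join the partners, if any, by the true path. The result is feasible, and it is cheaper by Lemma \ref{glue}. This contradiction shows that $J$ stays within gaps. Hence $J$ omits the outer terminals and connects every other terminal to its partner.

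Add an edge between each pair of partners. The new graph $H\subseteq B_{D_1}$ has a component $P$ containing all big components. Successive members of $P$ are at $H$-distance at most some constant $C_1$.

For each $v\notin P$, consider the simple paths through $v$ in the complete graph that have at most $D_1$ edges and whose ends are members of $P$ at $H$-distance at most $C_1$. Choose a cheapest one. The true path between the two members of $P$ that flank $v$ is a candidate. If the chosen path had $b\ge1$ long edges, deleting them would leave $b+1$ pieces of bounded diameter, with the first and last close together. Both paths would then lie within bounded distance of $b$ items, contradicting Lemma \ref{glue}. So we may join $v$ to an end of the chosen path by an edge of length at most $D_1r$.

The graph is now connected, and (\ref{comp}) gives an order $\pi_0$ of all items with constant error $W$.

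\emph{Step 3: exact recovery.} Take the middle item of $\pi_0$, and the entries of its row at $\pi_0$-distance at most $R+2W$. For $k\le R$, let $\hat\theta_k$ be the $2k$-th largest of them. These entries come from a fixed set of $O(1)$ pairs. Hence w.h.p.\ $|\hat\theta_k-\theta_k|\le\gamma's$, where $\gamma'=\eps/(40R)$.

For $k<R$, let $p_k$ be the largest multiple of $\gamma's$ in $[0,2s]$ that does not exceed $(\hat\theta_k-\hat\theta_{k+1}-2\gamma's)_+$. Put $p_k=0$ for $k\ge R$. Then $p$ takes boundedly many values, and
\[
\min(\delta_k,2s)-5\gamma's\le p_k\le\delta_k\qquad(k<R).
\]
Abstain unless $\|p\|^2\ge(2+\eps/2)L$, which holds under (S). Otherwise output the maximizer of $F_p$ among the orders that differ from $\pi_0$ by at most $W$ at every item. Dynamic programming finds it. The state is the set of items already placed together with the last $R$ of them in order, so there are $O(1)$ states per position.

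The maximizer has error $2W$. Split its misplaced items into clusters wherever two successive ones are more than $D_2=\max(R,2W)$ apart. The maximizer permutes each cluster, and $F_p-F_p(\id)$ is additive over clusters. It suffices to show that $F_p(\mu)<F_p(\id)$ for all permutations $\mu\neq\id$ that have error $2W$ and a single cluster.

\begin{lemma}\label{rigid}
If such a $\mu$ has span $t\ge t_0$, for a large constant $t_0$, then $N_{kk}\ge ct$ for all $k<R$.
\end{lemma}

Fix a possible value of $p$ with $p\le\delta$ and $\|p\|^2\ge(2+\eps/2)L$. By Lemma \ref{cost}, $F_p(\id)-F_p(\mu)$ has mean at least $V/2$ and variance $V$. It is therefore nonpositive with probability at most $e^{-V/8}$.

There are at most $n(4W+1)^t$ choices of $\mu$ with span $t$. By Lemma \ref{rigid}, spans above a large constant contribute $O(1/n)$ to the union bound. Among the remaining $O(n)$ choices, all but $O(1)$ stay at least $R$ from both ends, and for these Lemma \ref{cost}(a) gives $V\ge4\|p\|^2\ge(8+2\eps)L$. The others have $V\ge2\|p\|^2\ge4L$. The total is $O(n^{-\eps/4})$. A union bound over $p$ completes the proof. \qed

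\subsection{Long-Range Signals: Proof of Proposition \ref{p.long}}

From one $N(\theta,1)$ observation we can generate independent $N(\theta,\nu_j)$ variables whenever $\sum_j1/\nu_j\le1$. To do so, add an unused variable to make the sum equal to $1$, and sample from the conditional law given the precision-weighted mean. This law does not depend on $\theta$.

Apply this entrywise, and reserve a copy of $Y$ with variance $\nu_*=1+\eps/8$ for the last step. All other copies are assembled from two triangles, so that their rows are independent. We use boundedly many copies of variance $\nu_0$, and two of variance $\nu_0\sqrt w$ for each power of two $w\le n$. This is possible with $\nu_0=C/\eps$. Every step uses fresh copies and is analyzed conditionally on the earlier steps.

\emph{Step 1: a coarse order.}

\begin{lemma}\label{coarse}
Under (L), three copies of variance $\nu_0$ yield in polynomial time, w.h.p., a power of two $w$ and an order with error $w$ such that
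\begin{equation}\label{far}
\sum_{30w\le k<n/2}\delta_k^2\ge\eps L/2 .
\end{equation}
\end{lemma}

\emph{Step 2: refinement.}

\begin{lemma}\label{compare}
Suppose we have an order with error $w$, where $w$ satisfies (\ref{far}), and two copies of variance $\nu\le\nu_0\sqrt w$. We can then compare all pairs of items in polynomial time, with the following guarantees outside an event of probability $e^{-cn}$ for the first copy. Pairs more than $4w$ apart are compared correctly. Given the first copy, the comparison of two items at distance $t$ depends only on their two rows in the second copy, and it is wrong with probability at most $C\exp\{-ct^2L/(w\nu)\}$.
\end{lemma}

Give each item a score equal to one plus the number of items judged to precede it, and sort by score. If all pairs more than $t$ apart are compared correctly, then each score is within $t$ of the true position, and the new order has error $2t$.

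Take $\nu=\nu_0\sqrt w$ and $t=w/4$. If $w$ exceeds a large constant, the error is halved with probability at least $1-n^{-2}$, and (\ref{far}) remains true. After at most $\log_2n$ rounds we have an order $\pi_0$ with bounded error $w$.

Now run one more round from $\pi_0$, with $\nu=\nu_0$. Its output has error $W=8w$. Let $\calE$ be its set of misplaced items. An item $u$ is placed correctly if all comparisons among the items within $8w$ of it are correct. This event fails with probability at most $n^{-c_1}$, for a constant $c_1>0$. Its failure indicators $\xi_u$ are independent within each residue class modulo $16w+1$. For fixed weights $a_u\in[0,1]$ and one class, convexity gives
\[
\E\exp\Big\{\frac{c_1L}2\sum a_u\xi_u\Big\}\le\exp\Big\{n^{-c_1/2}\sum a_u\Big\}.
\]
Apply Markov's inequality and sum over the classes. There is a constant integer $q\ge2$ such that, with probability at least $1-n^{-3}$,
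\begin{equation}\label{sparse}
\sum_{u\in\calE}a_u\le q-1+n^{-c}\sum_ua_u .
\end{equation}
In particular, $|\calE|\le n^{1-c}$ w.h.p.

\emph{Step 3: estimating the drops.}

\begin{lemma}\label{est}
Suppose we have an order with error $W$ and at most $n^{1-c}$ misplaced items, and a copy of variance $\nu_0$. We can compute $k^*\le k_0$ and $p\ge0$, supported on $k\le k^*$, with the following properties w.h.p. For $\delta^*_k=\min(\delta_k,4s)1\{k\le k^*\}$,
\[
\|p\|^2\le32L,\qquad\|p-\delta^*\|^2\le C\log L,\qquad d_i^2(p)\ge\min(\tilde d_i^2,32L)-o(L)\ \text{ for all }i.
\]
\end{lemma}

\emph{Step 4: local correction.} Repeat the last round of Step 2 from $\pi_0$ with fresh copies. Call its output $\hat\pi$, and let $\calE$ now denote the misplaced items of $\hat\pi$. Then (\ref{sparse}) applies to weights that depend on $p$.

Let $\mathcal K=\{0,k^*\}\cup\{k:p_k\ge L^{1/4}\}$, a set of size $O(s)$, and let $D=4qW$. \emph{Link} $u$ and $v$ if $|\hat\pi(u)-\hat\pi(v)|$ is within $D+2W$ of $\mathcal K$. Balls and components below refer to this graph. The true distance between two unlinked items is more than $D$ from $\mathcal K$.

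Let $r=q(2q+1)$. The ball of radius $2r$ around an item lies in a set of size $L^{O(1)}$ that does not depend on $\hat\pi$. So by (\ref{sparse}), w.h.p.\ every such ball contains at most $q$ items of $\calE$. Also, w.h.p.\ none of the last $5W$ items is in $\calE$.

Define $a_k=\sum_{|l-k|\le D}(p_l+\delta_l^*)^2$ if $k$ is more than $D$ from $\mathcal K$, and $a_k=0$ otherwise. By Lemma \ref{est}, $\max a_k\le Cs$ and $\sum a_k\le CL$. Hence (\ref{sparse}) also gives, w.h.p.,
\begin{equation}\label{light}
\sum_{v\in\calE}a_{|u-v|}\le Cs\qquad\text{for all }u .
\end{equation}

A \emph{move} is an order that differs from $\hat\pi$ on at most $q$ items, called its support. It must shift each item by at most $W$ and keep the last $4W$ positions of $\hat\pi$ unchanged. Evaluate $F_p$ on the reserved copy, and do the following.
\begin{enumerate}
\item[(i)] Let $\mathcal U$ be the union of the supports of all moves that have connected support and increase $F_p$.
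\item[(ii)] For each component of $\mathcal U$, find the best move supported in it. Apply all these moves.
\end{enumerate}

For the analysis, let $\pi'\ne\pi$ be moves supported in a common ball of radius $r$, and let $T$ be the set on which they differ. Call $(\pi',\pi)$ a \emph{test pair} if $\pi'$ arises from $\hat\pi$ by correcting some items (possibly none), and $\pi'$ is correct on $T$ and on all items linked to $T$. We claim that w.h.p.
\begin{equation}\label{claim}
F_p(\pi')>F_p(\pi)\qquad\text{for all test pairs.}
\end{equation}

Let $\mu$ equal $\pi$ on $T$ and the identity elsewhere. This permutation moves at most $2q$ items, each by at most $2W$, and fixes the last $4W$ items. With $i=\min T$, Lemma \ref{cost}(b) gives $V\ge d_i^2(p)$. The numbers $N_{kl}$ are bounded, and they vanish for $|k-l|\ge4W$. Since $\delta\ge\delta^*$,
\[
V\le CL,\qquad\langle\Theta,\Lambda^\mu\rangle\ge V/2-C\|p-\delta^*\|\,\|p\|=V/2-o(L).
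\]

The difference $F_p(\pi')-F_p(\pi)$ is the inner product of the reserved copy with $\Lambda=\sum_kp_k(B_k^{\pi'}-B_k^\pi)$. The matrix $M=\Lambda-\Lambda^\mu$ is supported on pairs $(u,v)$ with $u\in T$ and with $v\in\calE$ not linked to $T$. On these pairs $M_{uv}^2\le Ca_{|u-v|}$, so $\|M\|^2\le Cs$ by (\ref{light}).

For fixed $v$, the entries $M_{uv}$ sum to zero over each cycle of $\mu$, and a cycle has diameter at most $D$. In $\langle\Theta,M\rangle$ we may therefore replace $\Theta_{uv}$ by $\Theta_{uv}-\Theta_{u_0v}$, where $u_0$ is a fixed member of the cycle of $u$. If $M_{uv}\ne0$, then all offsets $l$ within $D$ of $|u-v|$ lie below $k^*$ and have $\delta_l^*\le2L^{1/4}$, so that $\delta_l=\delta_l^*$. Thus $|(\Theta_{uv}-\Theta_{u_0v})M_{uv}|\le Ca_{|u-v|}$, and $|\langle\Theta,M\rangle|\le Cs$.

It follows that $F_p(\pi')-F_p(\pi)$ is Gaussian with mean at least $V/2-o(L)$ and variance at most $\nu_*V+o(L)$. It is nonpositive with probability at most $n^{o(1)}e^{-V/(8\nu_*)}$. For each $i$ there are $L^{O(1)}$ test pairs with $\min T=i$. As $8\nu_*=8+\eps$, the probability that (\ref{claim}) fails is at most
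\[
n^{o(1)}\sum_i\exp\Big\{-\frac{\min(\tilde d_i^2,32L)}{8+\eps}\Big\}\le n^{-\eps+o(1)} .
\]

It remains to deduce exact recovery. Each component of $\calE$ has at most $q$ items and is permuted by $\hat\pi$. Correcting it is a move with connected support, which increases $F_p$ by (\ref{claim}). Thus $\calE\subseteq\mathcal U$. Again by (\ref{claim}), a move with connected support cannot increase $F_p$ if its support neither meets nor is linked to $\calE$. So every item of $\mathcal U$ is within $q$ links of $\calE$.

Let $U$ be a component of $\mathcal U$, and let $u\in U$. If $U$ left the ball of radius $r$ around $u$, it would contain items at link distances $0,2q+1,\dots,q(2q+1)$ from $u$. This would put $q+1$ distinct items of $\calE$ in a ball of radius $2r$, which is impossible. Hence correcting all of $\calE\cap U$ is a move. No item of $\calE$ outside $U$ is linked to $U$, so this move forms a test pair with every other move supported in $U$. Part (ii) therefore selects it, and the output is the true order. \qed

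\subsection{Proof of Theorem \ref{t.hard}}

Take $\theta_k=\alpha(n-k)$, which lies in $\calT_n$ and has $d_i^2=2(n-2)\alpha^2$. Let $\mu$ be the cyclic shift by $\lceil n/2\rceil$. It sends at least $cn^2$ pairs from distance at most $n/4$ to distance at least $3n/4$. Hence $\|\Theta^{\mu\circ\pi}-\Theta^\pi\|_F\ge c\alpha n^2$ for all $\pi$.

(a) Let $\alpha^2=L/n$, so that (\ref{low}) holds with $\eps=1/2$. Draw $\pi$ uniformly and put $\calS'=\{\pi,\mu\circ\pi\}$. Run the algorithm with every query answered ``no''. List its output, together with $\pi'$ and $\mu^{-1}\circ\pi'$ for each query $\pi'$. The real run agrees with this one until a query hits $\calS'$, and in that case the list contains $\pi$. So whenever the real run succeeds, the list contains a successful permutation. By Theorem \ref{t.swap} this has probability $o(1)$.

(b) Valiant and Vazirani \cite{VV} showed that $\mathsf{NP}=\mathsf{RP}$ if a randomized polynomial-time algorithm finds the solution of every Boolean formula that has exactly one. Let $\varphi$ be such a formula in $m$ variables. Take $\alpha=Cn^{-1/2-\gamma}$, with $n$ polynomial in $m$ and so large that $m\alpha\sqrt{2n}\le0.1$.

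For $x\in\{0,1\}^m$, let $\pi_x$ swap $2j-1$ and $2j$ exactly when $x_j=1$. By the triangle inequality, $\|\Theta^{\pi_x}-\Theta\|\le0.1$. The set $\calS'=\{\pi_x:\varphi(x)=1\}\cup\{\mu\}$ has a membership circuit that can be built in polynomial time, and $\rho^*\ge n^{3/2-\gamma}$ for large $C$. Run the algorithm on $\Theta+Z$. This input is within total variation distance $0.05$ of $\Theta^{\pi_x}+Z$. So with probability at least $0.6$, the output reveals the solution $x$. \qed

\section{Proofs of the Technical Results}\label{s.tech}

\subsection{Cost of a Permutation: Proof of Lemma \ref{cost}}

Since $|B_k\cap B_l|=\min(|B_k|,|B_l|)$ and $|B_l^\mu|=|B_l|$, we have $N_{kl}\ge0$. Off the diagonal, $\Theta$ is a constant plus $\sum_k\delta_kB_k$, which gives the first identity. The second holds because $\sum_kp_kB_k$ and $\sum_kp_kB_k^\mu$ have the same norm.

Note that $N_{kk}=|B_k\setminus B_k^\mu|$. The pairs $\{i-k,i\}$ and $\{i',i'+k\}$ belong to this set when they exist, which proves (a).

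For (b) we need $N_{kk}\ge1\{k<i\}+1\{k<n-i\}$. By (a), only the case $2w\le k<n-i$ remains. Let $u=\mu^{-1}(i)$, so that $i<u\le i+w$. There are $n-i-k$ items $j$ with $\mu(j)>i+k$, and all of them satisfy $j>u$. Fewer items than that satisfy $j>u+k$. So some pair $\{u,j\}$ lies in $B_k\setminus B_k^\mu$, and it differs from $\{i-k,i\}$. \qed

\subsection{Separators and Levels: Proofs of Lemmas \ref{sep} and \ref{level}}

Each component of $H-N(v)$ lies on one side of $v$. The intervals $[1,v-b-1]$ and $[v+b+1,n]$ are each connected. Choose $v_0$ to maximize the size of the largest component of $H-N(v_0)$, and call that component $P$. Comparison with $v=1$ shows that, after a possible reversal, $v_0\le b+1$. Then $P$ lies to the right of $v_0$ and contains every $v>2b+1$.

If $v\in P$ and $v_0\notin N(v)$, let $r(v)$ be the size of the component of $v_0$ in $H-N(v)$. Otherwise put $r(v)=0$. In all cases $v-2b-1\le r(v)\le v-1$. Sorting by $r(v)$ proves Lemma \ref{sep}.

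For Lemma \ref{level}, the set $S=\{1,\dots,r\}$ gives the lower bound. Every set of $r\ge4$ items contains at least $r^2/4$ pairs more than $r/8$ apart. So the upper bound fails with probability at most $n^{r-\gamma^2r^2/(8\nu)}$. \qed

\subsection{Long Pairs and Rigidity: Proofs of Lemmas \ref{glue} and \ref{rigid}}

Put $A=(2+\gamma)s$. For all $\tau\in[\tau_-,\tau_+]$, a long pair costs at least $(A-Z_{uv})_+^2$, while $\cost(i,i+1)\le Z_{i,i+1}^2$. Choose $\lambda<1/2$ with $\lambda(2+\gamma)^2/(1+2\lambda)\ge1+\gamma/2$. For a standard normal $\xi$,
\[
\E e^{-\lambda(A-\xi)_+^2}\le\E e^{-\lambda(A-\xi)^2}+P(\xi>A)\le2n^{-1-\gamma/2},\qquad\E e^{\lambda\xi^2}\le C .
\]
Since $|U|\le Cb$, a given choice of $U$ and of the $b$ pairs violates the conclusion for some $\tau$ with probability at most $(Cn^{-1-\gamma/2})^b$. For $b\le n$ the number of choices is at most $(en/b)^b\binom{C^2b^2}{b}\le(Cn)^b$. For $b>n$ it is at most $2^n\binom{n^2}b\le(Cn)^b$. Summing over $b$ proves Lemma \ref{glue}.

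For Lemma \ref{rigid}, let $I$ be an interval of $D_2+4W+2$ items inside the span, at distance more than $R+2W$ from both ends of the line. Suppose that $I$ meets no pair of the symmetric difference of $B_k$ and $B_k^\mu$.

Away from the ends, two positions at distance $x\le k$ have $2k-1-x$ common neighbors in $B_k$. Hence $\mu$ maps consecutive items of $I$ to consecutive positions, and it acts on $I$ as a translation or a reflection. Displacements are at most $2W$, so it is not a reflection, and no other item can cross the image of $I$. Counting the items to the left of $I$ shows that the translation is trivial. This contradicts the definition of a cluster.

So every such interval meets the symmetric difference, which has $2N_{kk}$ pairs. The span contains at least $ct$ disjoint intervals of this kind. \qed

\subsection{A Coarse Order: Proof of Lemma \ref{coarse}}

\emph{Clipping.} Let $h=\sqrt\eps\,s/10$. Compute $\beta=\beta_R$ from the first copy, with accuracy $h/4$ in Lemma \ref{level}. Set
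\[
\phi(x)=\min\{1,(x-\beta+2h)_+/h\},\qquad f_k=\phi(\theta_k),\qquad f_0=1,\qquad f_{uj}=f_{|u-j|}.
\]
Then $f_k=1$ for $k\le\lceil R/8\rceil$. By (L), $\theta_R-\theta_{\lceil n/2\rceil}\ge10h$. So the last index $K$ with $f_K>0$ satisfies $R/8\le K<n/2$. Also $\theta_R-\theta_K\le3h$, whence $\sum_{K\le k<n/2}\delta_k^2\ge\eps L/2$. It suffices to obtain $w\le K/30$.

Let $\eta=10^{-6}$. An average of $N$ independent variables distributed as $|N(0,\nu_0)|/h$ exceeds $\eta/10$ with probability at most $n^{-c_2N}$, where $c_2=c_2(\eps)$. Put $m=\lceil4/c_2\rceil$ and $M=\max(m^2,20m/\eta)$, and require $R_0\ge10^5M$. Define
\[
\zeta(u,v)=\max_{|A|=M}\frac1M\sum_{j\in A}|f_{uj}-f_{vj}| .
\]
Monotonicity gives $\sum_j|f_{uj}-f_{u+1,j}|\le2$, so $\zeta(u,u+1)\le\eta$.

\emph{Estimating $\zeta$.} Apply $\phi$ to the other two copies and put ones on their diagonals, obtaining $X$ and $X'$. For sets $S,S'$ of size $m$, let $A(S,S')$ consist of the $M$ columns in which the averages of $X$ over the rows in $S$ and in $S'$ differ most. Let
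\[
\hat\zeta(u,v)=\max_{S,S'}\frac1M\sum_{j\in A(S,S')}|X'_{uj}-X'_{vj}| .
\]
W.h.p.\ the average of $|X-f|$ is at most $\eta/10$ on every $m\times M$ submatrix, since the union bound is $n^{m+M-4M}$. The same holds for the average of $|X'-f|$ on every set $\{u\}\times A(S,S')$. Here we use the independence of $X$ and $X'$, and the union bound is $n^{2m+1-4m}$. Thus $\hat\zeta\le\zeta+\eta$.

Conversely, take $S\ni u$ and $S'\ni v$ to be intervals. On every set of $M$ columns, the average of the rows of $X$ in $S$ is within $\eta/10+2m/M\le\eta/5$ of the row $f_{u\cdot}$ in mean absolute value. The same holds for $S'$ and $v$. So $A(S,S')$ attains $\zeta(u,v)$ up to $4\eta/5$. Hence $|\hat\zeta-\zeta|\le\eta$.

\emph{Geometry of $\zeta$.} Let $\omega(t)=\max_{k\ge0}(f_k-f_{k+t})$. This function is nondecreasing and subadditive, and $\omega(t)\ge t/(K+t)$. We claim that
\begin{equation}\label{omega}
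\zeta(u,v)\ge\omega(t)\qquad\text{if }t\ge M\text{ and }|u-v|\ge4t .
\end{equation}
By symmetry assume $u<v$ and $u+v\ge n+1$. The maximum defining $\omega(t)$ is attained at some $k\in[M,K]$. Every $j\in[\max(1,u-k),\min(u+k,v-k-t)]$ has $f_{uj}-f_{vj}\ge\omega(t)$. Since $v\ge n/2+2t$, this interval contains at least $M$ items, which proves (\ref{omega}).

Next let $x<v<y$ and $t=y-x$. Outside $[x,y]$, the entry $f_{vj}$ lies between $f_{xj}$ and $f_{yj}$. Inside, all three lie in $[f_t,1]$. Either $f_t=1$, or $t>R/8$ and $1-f_t\le5\omega(\lfloor t/4\rfloor)\le5\zeta(x,y)$. In both cases
\begin{equation}\label{mono}
\max\{\zeta(x,v),\zeta(v,y)\}\le6\zeta(x,y).
\end{equation}

\emph{Ordering.} Put
\[
H=\{\hat\zeta\le2\eta\},\qquad N(v)=\{u:\hat\zeta(u,v)\le19\eta\},\qquad b=\max_v|\{u:\hat\zeta(u,v)\le121\eta\}| .
\]
Then $H\supseteq B_1$. By (\ref{mono}), every edge of $H$ that passes over $v$ meets $N(v)$. Also by (\ref{mono}), all items between $v$ and a member of $N(v)$ are counted in $b$. Hence $N(v)\subseteq[v-b,v+b]$.

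Finally, $t=\max(M,\lceil250\eta K\rceil)$ satisfies $t\le K/1000$ and $\omega(t)>122\eta$. So (\ref{omega}) gives $b\le8t$. Apply Lemma \ref{sep}, and let $w$ be the power of two in $[2b,4b)$. Then $w\le32t\le K/30$. \qed

\subsection{Pairwise Comparisons: Proof of Lemma \ref{compare}}

Let $\pi$ be the given order, and note that $w<n/60$. Let $\bar\theta_k$ be the average of the first copy over the pairs at $\pi$-distance $k$. Its mean lies in $[\theta_{k+2w},\theta_{k-2w}]$. Define
\[
g_k=\min\{s,(\bar\theta_{k-10w}-\bar\theta_{k+10w})_+\}\qquad\text{for }20w\le k\le n/2+6w,
\]
and $g_k=0$ otherwise. Define $\bar g$ in the same way from the means $\E\bar\theta_k$. Each $\bar\theta_k$ used has variance at most $5\nu/n$. So $\|g-\bar g\|^2\le C\nu$ with probability at least $1-e^{-cn}$.

Pairs more than $2w$ apart in $\pi$ keep their order, which is correct. If $0<\pi(v)-\pi(u)\le2w$, then $t=|u-v|\le4w$. In that case use the second copy $X$ to compute
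\[
T=\sum_j\operatorname{sgn}(\pi(j)-\pi(u))\,g_{|\pi(j)-\pi(u)|}\,(X_{vj}-X_{uj}),
\]
and put $u$ first if and only if $T>0$. Every $j$ of nonzero weight lies outside the interval between $u$ and $v$, on the side indicated by its sign. So $\E T$ has the correct sign, and
\[
|\E T|=\sum_jg_{|\pi(j)-\pi(u)|}\,|\Theta_{uj}-\Theta_{vj}|,\qquad\operatorname{Var}T\le4\nu\|g\|^2 .
\]

Cut the offsets in $[30w,n/2)$ into blocks of length $w$, the last possibly shorter. For a block $I$ let $D_I=\min(s,\sum_{k\in I}\delta_k)$, and put $Q=\sum_ID_I^2$. By (\ref{far}), $Q\ge\eps L/2$. Apart from $O(w)$ offsets near the ends of the range, each $\bar g_k$ is at most the sum of $26$ nearby values $D_I$. Hence $\|\bar g\|^2\le Cw(Q+L)$, and so $\|g\|^2\le CwQ$.

Let $J_k$ be the set of items within distance $k$ of exactly one of $u$ and $v$. For $30w\le k<n/2$, its size is
\[
\min\{t,(\max(u,v)-k-1)_+\}+\min\{t,(n-\min(u,v)-k)_+\}\in[t,2t].
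\]
If $j\in J_k$ and $k\in I$, then $|\pi(j)-\pi(u)|$ is within $6w$ of $k$. Therefore $\bar g_{|\pi(j)-\pi(u)|}\ge D_I$.

Choose $0\le\delta'\le\delta$, supported on the blocks and with block sums $D_I$. Put $x_j=\sum_k\delta'_k1\{j\in J_k\}$, which is at most $|\Theta_{uj}-\Theta_{vj}|$. Each $x_j$ involves at most five blocks. A block $I$ contributes at most $D_I$ to each $x_j$ and at most $2tD_I$ in total. Consequently
\[
\sum_j\bar g_{|\pi(j)-\pi(u)|}x_j\ge tQ,\qquad\|x\|^2\le10tQ .
\]
By Cauchy--Schwarz, $|\E T|\ge tQ-C\sqrt{\nu tQ}$. If $tQ\ge4C^2\nu$, the Gaussian tail bound gives the claim. Otherwise $t^2L/(w\nu)$ is bounded, and the claim is trivial. \qed

\subsection{Estimating the Drops: Proof of Lemma \ref{est}}

For $k\le k_0+1$, take the entries on the $k$-th diagonal in the given order. Clip them to within $L$ of their median, and call the average $\tilde\theta_k$. Only a fraction $n^{-c}$ of these entries involve a misplaced item. W.h.p.\ all noise entries are $O(s)$. Then the median is $\theta_k+O(s)$, and no entry whose mean is within $L/2$ of $\theta_k$ is clipped. Thus $\tilde\theta_k=\theta_k+e_k+b_k$, where the $e_k\sim N(0,\nu_0/(n-k))$ are independent and
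\[
|b_k|\le Cn^{-c}\sum_{|l-k|\le2W}\min(\delta_l,L).
\]
By Chebyshev's inequality, $\sum_{k\le k_0+1}e_k^2\le C\log L$ w.h.p.

Put $\hat\delta_k=\min\{4s,(\tilde\theta_k-\tilde\theta_{k+1})_+\}$. Let $k^*$ be the first $k\le k_0$ with $\sum_{l\le k}\hat\delta_l^2\ge16L$, or $k_0$ if there is none. Set $p_k=\hat\delta_k1\{k\le k^*\}$, so that $\|p\|^2\le32L$. Since $\min(\delta_l,L)\le s\min(\delta_l,4s)$,
\[
\|p-\delta^*\|\le C\sqrt{\log L}+Cn^{-c}(s\|\delta^*\|+L).
\]
Substituting $\|\delta^*\|\le\|p\|+\|p-\delta^*\|$ gives the second bound.

If $k^*<k_0$ and $k^*<\max(i,n-i)$, then $d_i^2(p)\ge32L$. Otherwise, the cutoff at $k^*$ removes no term of $\tilde d_i^2$, and $d_i^2(\delta^*)\ge\min(\tilde d_i^2,32L)$. The last bound now follows from $|d_i(p)-d_i(\delta^*)|\le2\|p-\delta^*\|$. \qed

\end{document}
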